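# The Clausius–Mossotti formula by one cutoff and one duality identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duerinckx and Gloria proved the Clausius–Mossotti formula for an arbitrary stationary ergodic process of inclusions, with error $O(\lambda_2|\log\lambda_2|)$, where $\lambda_2$ is the second-order intensity. We give a simpler proof of their theorem in its full generality: every dimension, overlapping inclusions, and non-symmetric coefficients that may be random inside the inclusions. Cutting off the fundamental solution gives an explicit approximate corrector. The basic energy estimate and one duality identity then bound the error.

## 1. The theorem

### Setting

Fix $d\ge1$ and $\kappa\in(0,1]$. A matrix $M$, not necessarily symmetric, is *elliptic* if $\xi\cdot M\xi\ge\kappa|\xi|^2$ and $|M\xi|\le\kappa^{-1}|\xi|$ for all $\xi$. The constants in $\lesssim$ and $O(\cdot)$ depend only on $d$ and $\kappa$. We write $B_r(x)$ for open balls, $B_r=B_r(0)$ and $B=B_1$.

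Let $A_1$ be a constant elliptic matrix and $A_2$ a stationary random field of elliptic matrices. Let $\mathcal P\subset\mathbb R^d$ be a stationary, locally finite random point set, independent of $A_2$. Put
$$
\mathcal B=\bigcup_{x\in\mathcal P}B_1(x),\qquad A=A_1+\mathbf 1_{\mathcal B}(A_2-A_1),\qquad \varphi=\mathbb P[0\in\mathcal B].
$$

A *stationary field* is a measurable function of the sample $(\mathcal P,A_2)$ that commutes with translations. For such a field we write $\mathbb E[F]=\mathbb E[F(0)]$ and $\|F\|=\mathbb E[|F|^2]^{1/2}$. Let $\mathcal H$ be the closure, for this norm, of
$$
\{\nabla V:\ V\text{ stationary},\ V\in H^1_{\rm loc}\text{ a.s.},\ \|\nabla V\|<\infty\}.
$$
Truncating $V$ at the levels $\pm n$ shows that bounded $V$ give the same closure.

For $e\in\mathbb R^d$, the corrector gradient $\nabla\phi\in\mathcal H$ and the effective conductivity $\bar A$ are defined, through the Lax–Milgram lemma, by
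$$
\mathbb E[F\cdot A(e+\nabla\phi)]=0\quad\text{for all }F\in\mathcal H,\qquad\quad \bar Ae=\mathbb E[A(e+\nabla\phi)].\tag{1}
$$
This is the standard construction [10, Chapter 7]. For an ergodic medium, $\mathcal H$ consists of all stationary, square-integrable gradient fields of mean zero, and (1) is the definition used in [1]. Ergodicity plays no other role.

The first-order coefficient is
$$
\widehat A_2e=\frac1{|B|}\,\mathbb E\int_B(A_2-A_1)(e+\nabla\psi),
$$
where $\psi$ solves the single-inclusion problem
$$
\nabla\cdot\big(A_1+\mathbf 1_B(A_2-A_1)\big)(e+\nabla\psi)=0\ \text{ in }\mathbb R^d,\qquad\nabla\psi\in L^2(\mathbb R^d).\tag{2}
$$

We recall the second-order intensity $\lambda_2$ from [1, 2]. Let $\ell$ be the largest deterministic number such that, almost surely, $|x-x'|_\infty\ge\ell$ for all distinct $x,x'\in\mathcal P$. Let $\mu(E\times E')$ be the expected number of pairs of distinct points of $\mathcal P$ in $E\times E'$.

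- If $\ell>0$, then $\lambda_2=\sup\ell^{-2d}\mu(Q\times Q')$, over all axis-parallel cubes $Q,Q'$ of side $\ell$.
- If $\ell=0$, then $\lambda_2$ is the $L^\infty$ norm of the density of $\mu$.

We assume $0<\lambda_2<\infty$. Otherwise $\mathcal P$ is almost surely empty, or the bound of [1] is vacuous.

### Statement

**Theorem.** *In this setting,*
$$
\big|\bar A-(A_1+\varphi\widehat A_2)\big|\ \lesssim\ \lambda_2\log\Big(1+\frac{\varphi}{\lambda_2}\Big).\tag{3}
$$
*If $A_1=\alpha\,\mathrm{Id}$ and $A_2=\beta\,\mathrm{Id}$, then $\widehat A_2=\dfrac{\alpha d(\beta-\alpha)}{\beta+\alpha(d-1)}\,\mathrm{Id}$.*

Since $\varphi\le1$, the right side of (3) is at most $2\lambda_2|\log\lambda_2|$ whenever $\lambda_2\notin(\frac12,2)$. This gives Theorems 2.1 and 2.2 of [1]. The expression $\lambda_2|\log\lambda_2|$ there is meant for the dilute regime and must be read with $\lambda_2$ away from $1$; see Remark 1.

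We also have $\varphi\le\lambda|B|$, where $\lambda$ is the intensity of $\mathcal P$. So (3) implies, for every value of $\lambda_2$, the finer bound $O(\lambda_2\log(2+\lambda/\lambda_2))$ obtained inside the proof in [1].

### Earlier work

The formula goes back to Mossotti, Clausius and Maxwell. In random settings it was proved by Almog [5] for disjoint isotropic balls in dimension three, by Mourrat [6] for a lattice model, and by Duerinckx and Gloria [4] for dilution by Bernoulli deletion. Gérard-Varet [7] gave a short derivation for separated, perfectly conducting balls in dimension three, with error $o(\varphi)$. See [1] for further history.

The general theorem is due to Duerinckx and Gloria [1], and theirs is the only proof of it that I know. It adapts their proof of Einstein's viscosity formula [2]. That argument, summarized in [3], compares Dirichlet and Neumann energies in Voronoi cells, and so relies on symmetry. The proof in [1] has these ingredients:

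1. a Voronoi tessellation, with cells merged along clusters, and an averaging formula for it taken from [2];
2. auxiliary Dirichlet problems in all the cells;
3. a mean-value inequality for the operator with one inclusion;
4. an energy identity localized to the inclusions, with a separate treatment of the non-symmetric terms, followed by an absorption argument;
5. a comparison of the Dirichlet and whole-space single-inclusion solutions;
6. an estimate of nearest-neighbour distances in terms of $\lambda_2$.

### What is new

The contribution is the proof, which dispenses with ingredients 1–5. It solves no boundary value problem and uses no regularity estimate for an operator with variable coefficients.

We write down an approximate corrector whose gradient is *exactly* the single-inclusion field on each isolated inclusion. Its residual is supported on a set $D$ that depends only on $\mathcal P$. The energy estimate shows that the true corrector gradient is small on $D$, and the same is then true for the adjoint corrector. The remaining error in $\bar A$ is the pairing of the residual with the adjoint corrector gradient, hence a product of two small quantities.

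The use of nearest-neighbour distances and the count in Step 4 (ingredient 6) come from [1, 2]; the count is reproved here. Leaving crowded inclusions out of the approximation is also done in [8], together with a different duality argument. The other tools are classical: a cut-off fundamental solution as a parametrix, test functions glued from local pieces [9], and adjoint correctors [11]. Step 1 is akin to Onsager's smearing of charges over shells [12].

## 2. Two consequences of stationarity

Both facts are standard, and we include their proofs.

**Orthogonality.** *If $J$ is stationary, $\|J\|<\infty$ and $\nabla\cdot J=0$, then*
$$
\mathbb E[F\cdot J]=0\qquad\text{for all }F\in\mathcal H.\tag{4}
$$
It suffices to take $F=\nabla V$ with $V$ stationary and bounded. For $\zeta\in C_c^\infty$ with $\int\zeta=1$,
$$
0=\mathbb E\int\nabla(\zeta V)\cdot J=\mathbb E[\nabla V\cdot J]+\mathbb E[VJ]\cdot\int\nabla\zeta=\mathbb E[\nabla V\cdot J].
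$$
Taking $J$ constant shows that the elements of $\mathcal H$ have mean zero.

**Campbell's formula.** *Attach to each $x\in\mathcal P$ a random function $f_x\ge0$, in a way that commutes with translations of the sample. Then*
$$
\mathbb E\sum_{x\in\mathcal P}f_x(0)=\frac1{|B|}\,\mathbb E\sum_{x\in\mathcal P\cap B}\int_{\mathbb R^d}f_x.\tag{5}
$$
Indeed, translating the sample by $y$ gives
$$
\mathbb E\sum_{x\in\mathcal P}\mathbf 1_B(x+y)f_x(0)=\mathbb E\sum_{x\in\mathcal P}\mathbf 1_B(x)f_x(y),
$$
and we integrate in $y$. By linearity, (5) extends to vector-valued $f_x$ whenever it is finite for $|f_x|$.

## 3. Proof of the theorem

Fix a unit vector $e$.

### Step 1. One inclusion

Let $\psi$ solve (2), and define the polarization
$$
p=\mathbf 1_B(A_2-A_1)(e+\nabla\psi).
$$
Since $A_1e$ is constant, (2) is an equation for $\psi$ with source $\nabla\cdot(\mathbf 1_B(A_2-A_1)e)$. Its energy estimate gives
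$$
\int|\nabla\psi|^2\lesssim1,\qquad\text{hence}\qquad\int|p|\lesssim1\quad\text{and}\quad|\widehat A_2e|\lesssim1.\tag{6}
$$

**Lemma.** *Let $r\ge1$ and $S=B_{5r}\setminus B_{2r}$. There are a function $u\in H^1(\mathbb R^d)$ vanishing outside $B_{5r}$ and a vector field $g$ vanishing outside $S$ such that*
$$
\nabla u=\nabla\psi\ \text{ in }B_{2r},\qquad |\nabla u|+|g|\lesssim r^{-d}\ \text{ in }S,\qquad\nabla\cdot(A_1\nabla u+p-g)=0\ \text{ in }\mathbb R^d.
$$

*Proof.* The operator $L=-\nabla\cdot A_1\nabla$ depends only on the symmetric part of $A_1$, so it is $-\Delta$ in suitable linear coordinates. Let $G$ be its usual fundamental solution. In every dimension, $\nabla G$ is smooth away from $0$ and positively homogeneous of degree $1-d$.

For two vector fields write $K*p=\sum_iK_i*p_i$. Equation (2) says that $L\psi=\nabla\cdot p$, so we may take
$$
\psi=\nabla G*p.
$$
Indeed, the difference of the two sides is $L$-harmonic and its gradient is square-integrable near infinity, so it is constant.

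Fix $\chi\in C_c^\infty(B_4)$ with $\chi=1$ on $B_3$. Then $L(\chi G)=\delta_0-\eta$, where $\eta$ is smooth and vanishes outside $B_4\setminus B_3$. Put $K=\nabla(\chi G)$ and define
$$
K_r=r^{1-d}K(\cdot/r),\qquad\eta_r=r^{-d}\eta(\cdot/r),\qquad u=K_r*p,\qquad g=\eta_r*p.
$$
By scaling, $LK_r=\nabla(\delta_0-\eta_r)$. Hence $Lu=\nabla\cdot(p-g)$, which is the stated equation.

Since $p$ vanishes outside $B\subset B_r$, the function $u$ vanishes outside $B_{5r}$ and $g$ vanishes outside $S$. By homogeneity, $K_r-\nabla G$ is smooth and vanishes in $B_{3r}$. Therefore $u-\psi$ is smooth and vanishes in $B_{2r}$; in particular $u\in H^1$.

Finally, if $y\in S$ and $z\in B$, then $|y-z|\ge r$, so
$$
|\nabla K_r(y-z)|+|\eta_r(y-z)|\lesssim r^{-d}.
$$
Together with $\int|p|\lesssim1$, this gives the bound in $S$. ∎

### Step 2. The approximate corrector

For $x\in\mathcal P$ put
$$
r_x=\tfrac1{10}\operatorname{dist}(x,\mathcal P\setminus\{x\}).
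$$
This is finite, because a stationary point set is almost surely not a singleton. Define the set of isolated points, the crowded region, and a small parameter by
$$
\mathcal I=\{x\in\mathcal P:r_x\ge1\},\qquad\mathcal C=\bigcup_{x\in\mathcal P\setminus\mathcal I}B_1(x),\qquad\varepsilon=\mathbb P[0\in\mathcal C]+\mathbb E\sum_{x\in\mathcal I\cap B}r_x^{-d}.
$$
If $B$ contains a point of $\mathcal I$, it contains no other point of $\mathcal P$. Thus
$$
\varphi=\mathbb P[0\in\mathcal C]+\mathbb E\,\#(\mathcal I\cap B).\tag{7}
$$

For each $x\in\mathcal I$, apply Step 1 to the inclusion $B_1(x)$ with $r=r_x$. Call the resulting objects $\psi_x,p_x,u_x,g_x,S_x$. Set
$$
U=\sum_{x\in\mathcal I}u_x,\qquad h=\sum_{x\in\mathcal I}g_x+\mathbf 1_{\mathcal C}(A_2-A_1)e,\qquad D=\mathcal C\cup\bigcup_{x\in\mathcal I}S_x.
$$

The balls $B_{5r_x}(x)$, $x\in\mathcal I$, are pairwise disjoint, because $5r_x+5r_{x'}\le|x-x'|$. As their radii are at least $5$, they form a locally finite family. Each meets no inclusion other than $B_1(x)$, because $5r_x+1\le10r_x$.

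So $U$ and $h$ are well-defined stationary fields, $U\in H^1_{\rm loc}$, and $h$ vanishes outside $D$. Moreover $\nabla U=\nabla\psi_x$ on $B_1(x)$ for $x\in\mathcal I$, and $\nabla U=0$ on $\mathcal C$. This gives the exact identity
$$
A(e+\nabla U)=A_1e+A_1\nabla U+\sum_{x\in\mathcal I}p_x+\mathbf 1_{\mathcal C}(A_2-A_1)e.\tag{8}
$$
We need three properties of this construction.

*The equation.* By (8) and the Lemma,
$$
A(e+\nabla U)-h=A_1e+\sum_{x\in\mathcal I}(A_1\nabla u_x+p_x-g_x)\quad\text{is divergence-free.}\tag{9}
$$

*The bounds.* The Lemma and (6) give
$$
\int|\nabla u_x|^2\lesssim1,\qquad\int_{S_x}\big(|\nabla u_x|^2+|g_x|^2\big)\lesssim r_x^{-d}.
$$
By disjointness and (5), the first bound gives $\|\nabla U\|\lesssim1$, so $\nabla U\in\mathcal H$. The second gives
$$
\|h\|^2+\|\mathbf 1_D\nabla U\|^2\lesssim\varepsilon.\tag{10}
$$

*The mean flux.* The field $A_2$ is stationary and independent of $\mathcal P$. So, conditionally on $\mathcal P$, each $\int p_x$ has mean $|B|\widehat A_2e$. By (5) and (7),
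$$
\mathbb E\sum_{x\in\mathcal I}p_x(0)=\big(\varphi-\mathbb P[0\in\mathcal C]\big)\widehat A_2e.
$$
Taking expectations in (8), and using $\mathbb E[\nabla U]=0$ and $\mathbb P[0\in\mathcal C]\le\varepsilon$, we obtain
$$
\mathbb E[A(e+\nabla U)]=A_1e+\varphi\widehat A_2e+O(\varepsilon).\tag{11}
$$

### Step 3. Duality

Let $W=\nabla\phi-\nabla U\in\mathcal H$. By (1), and by (4) applied to the field in (9),
$$
\mathbb E[F\cdot AW]=-\mathbb E[F\cdot h]\qquad\text{for all }F\in\mathcal H.\tag{12}
$$
Taking $F=W$ gives $\|W\|\le\kappa^{-1}\|h\|$. Hence, by (10),
$$
\|\mathbf 1_D\nabla\phi\|\le\|W\|+\|\mathbf 1_D\nabla U\|\lesssim\sqrt\varepsilon.\tag{13}
$$

The set $D$ and the number $\varepsilon$ depend only on $\mathcal P$, and the transposes $A_1^T,A_2^T$ satisfy the same hypotheses as $A_1,A_2$. Therefore (13) also holds for the corrector gradient $\nabla\phi^*$ of $A^T$ in any unit direction $e^*$.

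Testing the equation for $\nabla\phi^*$ with $W$ gives $\mathbb E[(e^*+\nabla\phi^*)\cdot AW]=0$. Combining this with (12) for $F=\nabla\phi^*$, we find
$$
e^*\cdot\mathbb E[AW]=-\mathbb E[\nabla\phi^*\cdot AW]=\mathbb E[\nabla\phi^*\cdot h].
$$
Since $h$ vanishes outside $D$,
$$
|e^*\cdot\mathbb E[AW]|\le\|\mathbf 1_D\nabla\phi^*\|\,\|h\|\lesssim\varepsilon.
$$
Now $\bar Ae=\mathbb E[A(e+\nabla U)]+\mathbb E[AW]$, and the unit vectors $e,e^*$ are arbitrary. With (11), this proves
$$
\big|\bar A-(A_1+\varphi\widehat A_2)\big|\lesssim\varepsilon.\tag{14}
$$

### Step 4. Counting neighbours

Let $N_t(E)$ be the number of points of $\mathcal P\cap E$ that have another point of $\mathcal P$ at distance less than $t$. By stationarity, $\mathbb E N_t(E)$ is proportional to $|E|$. We claim that
$$
\mathbb E N_t(E)\le\lambda_2(4t)^d|E|\qquad\text{for all }t>0.\tag{15}
$$

If $t\le\ell$, the left side vanishes. Otherwise put $s=\ell$ if $\ell>0$, and $s=t$ if $\ell=0$. In both cases $s\le t$, and $\mu(Q\times Q')\le\lambda_2s^{2d}$ for all axis-parallel cubes $Q,Q'$ of side $s$. The $t$-neighbourhood of such a cube $Q$ is covered by at most $\lceil1+2t/s\rceil^d\le(4t/s)^d$ such cubes. Hence
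$$
\mathbb E N_t(Q)\le(4t/s)^d\lambda_2s^{2d}=\lambda_2(4t)^d|Q|,
$$
which proves (15).

By the observation preceding (7), we have $\varepsilon=\mathbb E[Z]$, where
$$
Z=\max_{x\in\mathcal P\cap B}\min(1,r_x^{-d}),
$$
with $Z=0$ if $\mathcal P\cap B=\emptyset$. For $0<\sigma<1$, the event $Z>\sigma$ implies both $0\in\mathcal B$ and $N_t(B)\ge1$ with $t=10\sigma^{-1/d}$. By (15),
$$
\mathbb P[Z>\sigma]\lesssim\min\Big(\varphi,\frac{\lambda_2}\sigma\Big)\le\frac{2\varphi\lambda_2}{\lambda_2+\sigma\varphi}.
$$
Integrating over $\sigma\in(0,1)$ gives $\varepsilon\lesssim\lambda_2\log(1+\varphi/\lambda_2)$. Together with (14), this proves (3).

### The isotropic case

Let $A_1=\alpha\,\mathrm{Id}$ and $A_2=\beta\,\mathrm{Id}$. The function $\psi(y)=k\,(e\cdot y)\min(1,|y|^{-d})$ is continuous, is harmonic off $\partial B$, and has a square-integrable gradient. It solves (2) when the normal fluxes on $\partial B$ match, that is, when
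$$
\beta(1+k)=\alpha\big(1-(d-1)k\big).
$$
This gives $1+k=\alpha d/(\beta+\alpha(d-1))$. Thus $\widehat A_2=(\beta-\alpha)(1+k)\,\mathrm{Id}$ has the stated value. ∎

## 4. Remarks

**1. The form of the logarithm.** A bound by $\lambda_2|\log\lambda_2|$ cannot hold literally at $\lambda_2=1$. Take $d=1$, a Poisson process of intensity one, and $\alpha\ne\beta$. Put $\theta=\varphi(\beta-\alpha)/\beta\neq0$. Then $\bar A$ is the harmonic mean $\alpha/(1-\theta)$, whereas $A_1+\varphi\widehat A_2=\alpha(1+\theta)$. The form (3) needs no restriction on $\lambda_2$.

**2. Clusters.** The crowded region enters the estimates only through its volume fraction. It may have unbounded components and arbitrarily many overlapping balls.

**3. Independence.** Independence of $A_2$ and $\mathcal P$ was used only to evaluate $\mathbb E\sum_{x\in\mathcal I}p_x(0)$. If the pair is merely jointly stationary, the same proof gives (3) with $\varphi\widehat A_2e$ replaced by that expectation. This covers inclusions of arbitrary measurable shapes inside the unit balls, by setting $A_2=A_1$ off the inclusions.
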